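\documentclass{article}
\usepackage{amsmath, amssymb, latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{deff}{Definition}[section]

\def\R{\mathbb{R}}
\def\II{\mathrm{II}}
\def\pf{\noindent{\em Proof: }}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Sharp Area Comparison for Uniformly Convex Boundaries in Dimension Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eight-dimensional case of a conjecture of X.~Wang is proved. If a
compact $8$-manifold has nonnegative Ricci curvature and its boundary
has principal curvatures at least one, then the boundary has at most
the area of the unit $7$-sphere, with equality only for the Euclidean
unit ball. The proof combines comparison along minimizing chords with
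the eigenvalue estimate of \cite{Xia}.
\end{abstract}

\section{Introduction}

Manifolds $M^n$ with $Ric\geq 0$ and boundary second fundamental form
$\II\geq 1$ share many features with closed manifolds of positive
Ricci curvature. In \cite{Xia}, Changyu Xia used Reilly's formula
\cite{Reilly} to prove the Lichnerowicz--Obata type estimate
$\lambda_1(\partial M)\geq n-1$. In \cite{YZ}, Yan and Zhu showed that
such a manifold is compact whenever it is complete. The counterpart of
Bishop's theorem was conjectured by Wang in \cite{Wang}:
\begin{equation}\label{conj}
|\partial M|\leq |S^{n-1}|,
\end{equation}
with equality only for the unit ball. If the sectional curvature is
nonnegative, (\ref{conj}) follows from the Gauss equation and Bishop's
theorem on $\partial M$. A Ricci bound on $M$, however, gives no
pointwise lower bound for the curvature of $\partial M$. The case $n=2$
is a consequence of the Gauss--Bonnet formula, and Wang obtained the
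case $n=3$ from the eigenvalue estimate and Hersch's inequality
\cite{Hersch}. Recently Chao Xia and Zheng \cite{XZ2}, \cite{XZ3} proved
a related sharp isoperimetric comparison for $n=2,3$. These arguments
depend on the geometry of surfaces, and we know of no published proof
of (\ref{conj}) in any dimension $n\geq4$. Here we settle the case
$n=8$.

\begin{thm}\label{main}
Let $(M^8,g)$ be a compact connected Riemannian manifold with nonempty
smooth boundary $\Sigma$. Suppose that $Ric\geq0$ and $\II\geq1$. Then
$$
|\Sigma|\leq |S^7|,
$$
and equality holds if and only if $(M,g)$ is isometric to the unit ball
in $\R^8$.
\end{thm}

No assumption is made on the topology, the sectional curvature or the
inradius. The weights in the proof are specific to dimension eight,
and we do not prove the conjecture in general. The closest earlier
argument is in \cite[Section 5]{XZ3}, where a divergence inequality for
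a distance function on the boundary of a $3$-manifold is paired with a
Jacobian estimate. We apply such inequalities at both ends of each
chord, and we use the squared length of the chord as a test function
for $\lambda_1(\Sigma)$.

Section 2 sets up notation for chords. Section 3 contains three
integral inequalities. In Section 4 we combine them, verify the
resulting pointwise inequality, and prove Theorem \ref{main}. We end
with the corresponding volume comparison.

\section{Manifolds with Uniformly Convex Boundary}

From now on $(M,g)$ is as in Theorem \ref{main}, $\nu$ is the outward
unit normal, and $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$. We write $d$
for the distance in $M$, and we regard $M$ as a domain in a slightly
larger Riemannian manifold.

\begin{deff}
A {\em chord} is a shortest path in $M$, parametrized by arclength,
between two distinct points of $\Sigma$.
\end{deff}

Since $\Sigma$ is strictly convex, a chord $\gamma$ from $p$ to $q$ is a
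geodesic which meets $\Sigma$ only at its ends, and there transversally.
Moreover
\begin{equation}\label{angle}
\langle\gamma',\nu\rangle(q)\geq c\,d(p,q)
\end{equation}
for some $c=c(M,g)>0$. For short chords this follows by restricting to
$\gamma$ a defining function that is strictly convex near $\Sigma$. For
the remaining chords it follows by compactness.

Fix $p\in\Sigma$ and let $d_p$ be the restriction of $d(p,\cdot)$ to
$\Sigma$. We use Calabi's barriers \cite{Calabi}. If $\gamma$ is a chord
from $p$ to $q$ and $0<\epsilon<d(p,q)$, then $q$ is not conjugate to
$\gamma(\epsilon)$ along $\gamma$. Hence
\begin{equation}\label{barrier}
r_\epsilon=\epsilon+|\exp_{\gamma(\epsilon)}^{-1}(\cdot)|
\end{equation}
is smooth near $q$, for the branch of the inverse determined by
$\gamma$. It satisfies $|\nabla r_\epsilon|=1$, and its restriction to
$\Sigma$ touches $d_p$ from above at $q$. Taking $\gamma(\epsilon)$ at a
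fixed small distance from $q$, we see that $d_p$ is locally semiconcave
on $\Sigma\setminus\{p\}$.

If $d_p$ is differentiable at $q$, then every chord from $p$ arrives at
$q$ with velocity $\nabla^\Sigma d_p+s\nu$, where
$$
s=s(p,q)=\sqrt{1-|\nabla^\Sigma d_p|^2}\in(0,1].
$$
In particular the chord is unique. For almost every pair $(p,q)$ the
number $s'=s(q,p)$ is also defined, and it is the inward normal
component of the initial velocity. We put
$$
\sigma=\tfrac12 d(p,q),\qquad x=\sigma^2,\qquad
\tau=\frac{s}{\sigma},\qquad u=\frac1\tau .
$$
In the unit ball one has $s=s'=\sigma$, and $2x-1=-\langle p,q\rangle$
is a first eigenfunction of $S^7$. For a function $\phi(x)$ we write
\begin{equation}\label{D}
D\phi=\sigma\phi'(x)\Big(\frac1s-s\Big)
+\phi(x)\Big(\frac{7}{2\sigma s}-6-\frac1{s^2}\Big).
\end{equation}
Thus
\begin{equation}\label{Dj}
D(x^j)=x^{j-1}\big((j+\tfrac72)u-u^2\big)-x^j(j\tau+6).
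\end{equation}

\section{Integral and Spectral Preliminaries}

The first lemma transfers the Laplacian comparison theorem to the
boundary; compare \cite[Section 5]{XZ3}.

\begin{lma}\label{div}
Let $\phi\geq0$ be locally Lipschitz on $(0,\infty)$, with
$\phi=O(x^{-2})$ and $\phi'=O(x^{-3})$ as $x\to0$. Then for each
$p\in\Sigma$,
$$
\int_\Sigma D\phi\;dq\geq0 .
$$
\end{lma}

\pf Let $T=s^{-1}\nabla^\Sigma d_p$ and $m=g_\Sigma^{-1}+T\otimes T$.
By Alexandrov's theorem, $d_p$ is twice differentiable at almost every
$q$, and there
$$
s\,\mathrm{div}_\Sigma T=\langle m,Hess_\Sigma\, d_p\rangle
\leq\langle m,Hess_\Sigma\, r_\epsilon\rangle
=\langle m,Hess\, r_\epsilon\rangle-s\langle m,\II\rangle .
$$
The orthogonal projection of $T_q\Sigma$ onto
$(\nabla r_\epsilon)^\perp$ takes $m$ to the inverse metric of that
hyperplane, and $\nabla r_\epsilon$ is in the kernel of
$Hess\,r_\epsilon$. Therefore
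$\langle m,Hess\,r_\epsilon\rangle=\Delta r_\epsilon\leq7/(d_p-\epsilon)$.
Also $\langle m,\II\rangle\geq\mathrm{tr}\,m=6+s^{-2}$. Letting
$\epsilon\to0$ gives
\begin{equation}\label{divT}
\mathrm{div}_\Sigma T\leq\frac7{2\sigma s}-6-\frac1{s^2}
\end{equation}
almost everywhere.

To see that (\ref{divT}) holds weakly on $\Sigma\setminus\{p\}$,
mollify $d_p$ in a chart. The mollified functions have Hessians
uniformly bounded above, and by (\ref{angle}) their gradients have
norm uniformly less than one. So the corresponding fields $T$ are
bounded, and their divergences are bounded above. The fields and their
divergences converge almost everywhere, and Fatou's lemma gives the
weak inequality.

Now test (\ref{divT}) with $\phi(x)$ multiplied by a cutoff which
vanishes for $d_p\leq\delta$ and equals one for $d_p\geq2\delta$. By
(\ref{angle}), $D\phi=O(d_p^{-6})$ is integrable, and the term containing
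the derivative of the cutoff is $O(\delta^{-6}\delta^7)$. Let
$\delta\to0$. \qed

Next we put Bishop's Jacobian estimate \cite{BC} in the form we need.

\begin{lma}\label{jac}
Let $G\geq0$ be continuous on $[0,1]$. For almost every $p\in\Sigma$,
$$
\int_\Sigma\frac{G(s')\,s}{\sigma^7}\,dq\leq64\int_{S^7}G(|\xi_1|)\,d\xi .
$$
\end{lma}

\pf The inward unit vectors $\xi$ at $p$ whose geodesics return to
$\Sigma$ form an open set. By transversality, the first return point
depends smoothly on $\xi$. If $\xi$ is the initial velocity of a chord
of length $\ell$, the Jacobian of this map at $\xi$ is
$J/\langle\gamma'(\ell),\nu\rangle$. Here $J$ is the area density in
polar coordinates, and $J\leq\ell^7$ because $Ric\geq0$. The chords
reach all of $\Sigma\setminus\{p\}$. By the area formula,
$\int_\Sigma G(s')s\,d_p^{-7}dq$ is therefore at most the integral of
$G(-\langle\xi,\nu\rangle)$ over the inward hemisphere. Multiply by
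$2^7$. \qed

Finally we recall the following result. The connectedness is due to
Ichida \cite{Ichida} and the rest to Xia \cite{Xia}.

\begin{prop}\label{gap}
Let $M^n$ be compact and connected, with $Ric\geq0$ and nonempty
boundary satisfying $\II\geq1$. Then $\partial M$ is connected, and the
first nonzero eigenvalue of its Laplacian is at least $n-1$. Equality
holds if and only if $M$ is the Euclidean unit ball.
\end{prop}

\section{Proof of the Area Comparison}

We use the weights
\begin{eqnarray*}
G(s)&=&\tfrac{15}2+3s^2-15s^4-20s^6+42s^8,\\
\phi_b(x)&=&15x^{-2}+42x^{-1}+78+(56-124b)x-124x^2,
\end{eqnarray*}
where $b$ ranges over $I=[-\frac{11}{16},1]$. The function
$\phi_b(x)/x$ decreases strictly from $+\infty$ to $-\infty$. So
$\phi_b$ has a single positive zero $x_b$, which depends continuously
on $b$. Since $\phi_1(0.85)>0$, we have $x_b>0.85$. Define
$$
h_b(\sigma,s)=\left\{\begin{array}{ll}
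\sigma^7\big[469+124x(1-s^2)-217(2x-1+b)^2+D\phi_b\big],& x<x_b,\\[3pt]
\sigma^7\big[469-217(2x_b-1+b)^2\big],& x\geq x_b .
\end{array}\right.
$$

\begin{lma}\label{lower}
There is a measurable function $b:\Sigma\to I$ such that for every $p$,
$$
\int_\Sigma\sigma^{-7}h_{b(p)}(\sigma,s)\,dq\geq469\,|\Sigma| .
$$
If equality holds for one $p$, then $M$ is the unit ball.
\end{lma}

\pf For any $X>0$, (\ref{D}) and (\ref{Dj}) give
$D\min(x,X)\leq\frac{81}{16}-6\min(x,X)$. By Lemma \ref{div}, the mean
of $\min(x,X)$ over $\Sigma$ lies in $(0,\frac{27}{32}]$. The
intermediate value theorem then gives $b\in I$ such that
$f=\min(x,x_b)$ has mean $(1-b)/2$. Let $b(p)$ be the least such $b$.
This is a lower semicontinuous function of $p$.

By Proposition \ref{gap},
\begin{equation}\label{poinc}
\int_\Sigma\big[124|\nabla^\Sigma f|^2-217(2f-1+b)^2\big]\,dq\geq0 .
\end{equation}
Almost everywhere, $|\nabla^\Sigma f|^2$ equals $x(1-s^2)$ where $x<x_b$
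and vanishes elsewhere. Adding Lemma \ref{div} for
$\phi=\max(\phi_b,0)$ proves the inequality. Equality forces equality
in (\ref{poinc}). As $f$ is not constant, this means
$\lambda_1(\Sigma)=7$. \qed

The theorem will follow from an inequality in which $M$ no longer
appears.

\begin{prop}\label{point}
For all $\sigma>0$, $s,s'\in(0,1]$ and $b,b'\in I$,
\begin{equation}\label{two}
h_b(\sigma,s)+h_{b'}(\sigma,s')\leq G(s')\,s+G(s)\,s' .
\end{equation}
\end{prop}

We prepare for its proof by expanding $h_b$. For $x<x_b$, (\ref{Dj})
gives
\begin{equation}\label{hb}
h_b=H+\sigma^7(62be-217b^2),\qquad e=(\tau-1)(7u-2u^2+2x),
\end{equation}
where
\begin{eqnarray}
H/\sigma&=&(\tfrac{45}2u-15u^2)+x(105u-42u^2+30\tau-90)\nonumber\\
&&+\,x^2(273u-78u^2+42\tau-252)+x^3(252u-56u^2-216)\label{H}\\
&&+\,x^4(656-682u+124u^2-56\tau)-124x^5(\tau-1)^2.\nonumber
\end{eqnarray}
Set $\Gamma(s)=sG(s)$, and let
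$L(s)=\Gamma(\sigma)+\Gamma'(\sigma)(s-\sigma)$ be its tangent line at
$\sigma$. At $\tau=1$ the functions $u$ and $u^2$ differ from their
tangent lines by $(\tau-1)^2u$ and $(\tau-1)^2(2u+u^2)$. Hence (\ref{H})
becomes
\begin{equation}\label{HL}
H=L(s)-\frac{(s-\sigma)^2}{\sigma}\,(Pu^2+Qu+124x^5),
\end{equation}
with
\begin{eqnarray*}
P&=&15+42x+78x^2+56x^3-124x^4,\\
Q&=&\tfrac{15}2-21x-117x^2-140x^3+434x^4 .
\end{eqnarray*}
Note that $P>0$ for $x\leq1$. Maximizing (\ref{hb}) over all real $b$
gives
\begin{equation}\label{Hbar}
h_b\leq\bar H:=H+\tfrac{31}7\sigma^7e^2
=L(s)-\frac{(s-\sigma)^2}{\sigma}K(x,u),
\end{equation}
where
$$
K(x,u)=Pu^2+Qu+124x^5-\tfrac{31}7x^3(7u-2u^2+2x)^2 .
$$
Comparing coefficients, we have
$$
K(x,1)\geq w(x):=\tfrac{45}2+21x-39x^2-195x^3+221x^4+106x^5 .
$$

\begin{lma}\label{elem}
The following statements hold.
\begin{enumerate}
\item[(a)] There are $s_0,s_*>0$ with $s_0^2<0.1$ and $0.6<s_*^2<0.61$
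such that $G$ increases on $[0,s_0]$, decreases on $[s_0,s_*]$, and is
increasing and convex on $[s_*,\infty)$. Moreover
$5\leq G\leq\frac{35}2$ on $[0,1]$, and $G''\geq8G'$ on $[s_*,1]$.
\item[(b)] $\Gamma''\geq-37$ on $[0,1]$, and $\Gamma''>0$ on $[0.7,1]$.
\item[(c)] For $0<\sigma\leq1$ we have $w(x)\geq20\sigma$ and
$w(x)\geq\frac34\sigma G'(\sigma)$.
\item[(d)] If $b\in I$ and $x\geq x_b$, then $h_b\leq-\frac{25}2$.
\end{enumerate}
\end{lma}

\pf (a) With $y=s^2$, the cubic $dG/dy=3-30y-60y^2+168y^3$ has signs
$+,-,-,+$ at $y=0,\,0.1,\,0.6,\,0.61$, and its third root is negative.
At $y=0.6$ we have $G=5.0232$, and $dG/dy\geq-0.312$ on $[0.6,0.61]$.
Thus $G(s_*)>5$. Also $G(s_0)<8$ and $G(1)=\frac{35}2$. The remaining
claims follow from
$$
sG''-7G'=s(240y^2+240y-36),\quad
sG''-8G'=s(-336y^3+360y^2+300y-42).
$$

(b) We have $\Gamma''/(2s)=9-150y-420y^2+1512y^3$, which is positive for
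$y\geq0.49$. Convexity of $y^{-1/2}$ gives
$1/s\geq\frac{21}8-\frac{343}{128}y$. So, with $z=y-\frac13$,
\begin{eqnarray*}
(\Gamma''+37)/(2s)&\geq&1512y^3-420y^2-199.58y+57.56\\
&\geq&0.36+24.42z+(1512y+588)z^2>0 .
\end{eqnarray*}

(c) Use $\sigma\leq\frac38+\frac23x$ and divide twice by $z=x-0.6$. This
gives
$$
w-20\sigma\geq0.32-10|z|+(106x^3+348x^2+184x+57)z^2 .
$$
If $z\leq-0.2$, then $57z^2\geq10|z|$. If $z\geq-0.2$, the cubic exceeds
$100$, and $0.32-10|z|+100z^2>0$. For the second claim, replace the
negative powers below by their tangent lines at $x=1$:
\begin{eqnarray*}
x^{-3}\big(w-\tfrac34\sigma G'(\sigma)\big)
&=&22.5x^{-3}+16.5x^{-2}+6x^{-1}-105-31x+106x^2\\
&\geq&15+74.5(x-1)+106(x-1)^2>0 .
\end{eqnarray*}

(d) Solving $\phi_b(x_b)=0$ for $b$ gives $2x_b-1+b=\chi(x_b)$, where
$$
\chi(X)=X-1+\tfrac1{124}(15X^{-3}+42X^{-2}+78X^{-1}+56).
$$
This function is convex, with $\chi(1.2)>1.48102$ and
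$-0.004<\chi'(1.2)<0$, and $\chi''\geq2$ on $(0,1.22]$. Hence
$\chi(x_b)\geq1.481+z^2$, where $z=\max(1.2-x_b,0)<0.35$. It follows that
$$
-h_b\geq x_b^{7/2}(6.95+642z^2).
$$
For $z\leq0.1$ this is at least
$1.89(1-3z)(6.95+642z^2)\geq1.89\cdot6.7>12.5$. For $0.1\leq z\leq0.2$
it is at least $13$. For $z\geq0.2$ it is at least
$0.85^{7/2}\cdot32>13$. \qed

In the next lemma we compare $h_b$ with the tangent line $L$.

\begin{lma}\label{tangent}
Let $b\in I$, $x<x_b$ and $0<s\leq1$.
\begin{enumerate}
\item[(a)] If $s\leq\sigma\leq1$, then
$h_b\leq L(s)-w(x)(s-\sigma)^2/\sigma$.
\item[(b)] If $\sigma\geq0.7$, then $h_b\leq L(s)$.
\end{enumerate}
\end{lma}

\pf We first show that
\begin{equation}\label{mono}
\partial_uK>0\quad\mbox{if } x\leq1,\ u\geq0.7
\mbox{ and } 7u-2u^2+2x\geq0 .
\end{equation}
In this range $(7u-2u^2+2x)(7-4u)\leq17+8.4x$. Indeed the left side is
nonpositive for $u\geq\frac74$, while for $v=7-4u\geq0$ one has
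$(7u-2u^2)v=v(49-v^2)/8<17$. Since $213x^2-186x^3\leq42$, we obtain
\begin{eqnarray*}
\partial_uK&\geq&1.4P+Q-\tfrac{62}7x^3(17+8.4x)\\
&\geq&28.5+30x-213x^3+186x^4\;\geq\;28.5-12x>0 .
\end{eqnarray*}

Next, $e=(\tau-1)(5+2x)+(\tau-1)^2(2u^2-5u)$. So (\ref{hb}) and
(\ref{HL}) give
\begin{eqnarray}
h_b&=&L(s)-\frac{(s-\sigma)^2}\sigma(P_bu^2+Q_bu+124x^5)\nonumber\\
&&+\,\sigma^7\big(62b(5+2x)(\tau-1)-217b^2\big),\label{second}
\end{eqnarray}
where $P_b=P-124bx^3=x^2\phi_b\geq0$ and $Q_b=Q+310bx^3$. If $u\geq1$
and $P_b+Q_b\geq0$, then
\begin{equation}\label{PQ}
P_bu^2+Q_bu\geq P_b+Q_b=\tfrac{45}2+21x-39x^2+(186b-84)x^3+310x^4 .
\end{equation}

(a) Here $u\geq1$. If $b\geq0$, the last term in (\ref{second}) is
nonpositive and $P_b+Q_b\geq w>0$, so (\ref{PQ}) gives the claim. If
$b<0$ and $7u-2u^2+2x\leq0$, then $e\geq0$ and $h_b\leq H=h_0$, which
has just been treated. In the remaining case (\ref{mono}) gives
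$K(x,u)\geq K(x,1)\geq w$, and we use (\ref{Hbar}).

(b) The case $s\leq\sigma\leq1$ follows from (a). Suppose $\sigma\geq1$,
so that $u\geq1$. Since $186b\geq-128$, the right side of (\ref{PQ}) is
positive. The last term in (\ref{second}) is at most
$\frac{31}7\sigma^7(5+2x)^2(\tau-1)^2$. Therefore
$$
h_b\leq L(s)-(w-128x^3)(s-\sigma)^2/\sigma .
$$
The function $w/x^3$ increases on $[1,\infty)$ and equals $136.5$ at
$x=1$, so $h_b\leq L(s)$.

Finally suppose $0.7\leq\sigma<s\leq1$. Then $\sigma\leq u<1$, and
(\ref{mono}) gives $K(x,u)\geq K(x,\sigma)$. We compute
$$
\frac{K(x,\sigma)}\sigma=\tfrac{15}2+15\sigma-21\sigma^2+42\sigma^3
-117\sigma^4+78\sigma^5-140\sigma^6-161\sigma^7+434\sigma^8 .
$$
In powers of $z=\sigma-0.7\geq0$, all coefficients of degree at least two
are positive, and the polynomial is at least $2.4-7.4z+347z^2>0$. Now use
(\ref{Hbar}). \qed

The most delicate range is $s>\sigma$ with $\sigma$ small or moderate.
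It is covered by the following two lemmas.

\begin{lma}\label{steep}
If $s\geq\sigma$, then $\bar H\leq\Gamma(s)$. If in addition
$s^2\leq\frac15$, then $\bar H\leq\Gamma(s)-\frac32(s-\sigma)^2$.
\end{lma}

\pf Put $t=\tau-1\geq0$. We write polynomials in $t$ as lists of
coefficients, beginning with the constant term. We have
$e=(t/\tau)(7-2u+2x\tau)$ and $(7-2u)^2\leq25+20t$, so
$$
\tfrac{31}7(7-2u+2x\tau)^2\leq(111+89t)+(89+124t)x+124\tau^2x^2 .
$$
Together with (\ref{H}) this gives
\begin{equation}\label{five}
\Gamma(s)-\bar H\geq\sigma^5\frac{t^2}{\tau^2}
\Big(\frac{a_0}{x^2}+\frac{a_1}x-a_2-a_3x+a_4x^2\Big),
\end{equation}
where
\begin{eqnarray*}
a_0&=&(\tfrac{45}2,\tfrac{15}2),\qquad a_1=(30,0,15,3),\qquad
a_2=(189,567,525,315,105,15),\\
a_3&=&(615,1769,2520,2520,1680,720,180,20),\\
a_4&=&(1733,6862,13860,19404,19404,13860,6930,2310,462,42).
\end{eqnarray*}
Let $\eta=\frac12(5+5t+3t^2)$. We use
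\begin{equation}\label{amgm}
\frac1{x^2}=3\eta^2-2\eta^3x+\frac{(1-\eta x)^2(1+2\eta x)}{x^2},
\qquad \frac1x\geq2\eta-\eta^2x .
\end{equation}
Multiplying out and rounding the coefficients,
\begin{eqnarray*}
3a_0\eta^2+2a_1\eta-a_2&\geq&A:=(382,567,849,590,275,44),\\
\tfrac12(2a_0\eta^3+a_1\eta^2+a_3)&\leq&
B:=(753,2244,3553,3656,2548,1155,321,39).
\end{eqnarray*}
So the bracket in (\ref{five}) is at least $A-2Bx+a_4x^2$. This quadratic
in $x$ is positive, because
\begin{eqnarray*}
Aa_4-B^2&=&(94997,\,224431,\,270237,\,667456,\,1837466,\,3756896,\,5402174,\\
&&\ 5635382,\,4343378,\,2482998,\,1039533,\,308154,\,60339,\,6840,\,327).
\end{eqnarray*}

If $s^2\leq\frac15$, then $\eta x\leq\frac52\tau^2x\leq\frac12$, so the
remainder in (\ref{amgm}) is at least $1/(2x^2)$. Keeping it, we get
$$
\Gamma(s)-\bar H\geq\frac{\sigma a_0}{2s^2}(s-\sigma)^2
\geq\frac{15}{4s}(s-\sigma)^2\geq\tfrac32(s-\sigma)^2 .
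$$
\qed

\begin{lma}\label{flat}
If $\sigma\leq s_*\leq s\leq1$ and $b\in I$, then $h_b\leq G(s_*)\,s$.
\end{lma}

\pf Note that $x<x_b$ and $\Gamma'(s_*)=G(s_*)$. If $\sigma\geq0.7$, then
$\Gamma$ is convex on $[\sigma,s_*]$. So $L(s_*)\leq G(s_*)s_*$ and
$L'\leq G(s_*)$, and Lemma \ref{tangent}(b) applies.

Let $\sigma\leq0.7$. By Lemma \ref{steep} at $s=s_*$, it suffices to
prove $\partial_s\bar H\leq5$ on $[s_*,1]$. On this interval
$\sigma\leq u\leq1.3\sigma$. From (\ref{H}),
$$
\partial_s\bar H=R+\big(\tfrac{62}7x^3e\,\partial_\tau e-248\sigma^9s\big),
$$
where
$$
R=30x+42x^2-56x^4+248x^5-(2P-Q)u^2+2Pu^3 .
$$
Since $x\leq u^2\leq1$, we have $0\leq e\leq7(1-u)$ and
$0\leq\partial_\tau e=9u^2-4u^3+2x\leq u^2(11-4u)$. With $z=u-0.6$,
$$
u^2(1-u)(11-4u)=1.2384+0.456z-(2.68+10.2u-4u^2)z^2<\tfrac97 .
$$
Thus $e\,\partial_\tau e\leq9$. As $248s_*>192$,
$$
\partial_s\bar H-R\leq\sigma^6(80-192\sigma^3)<2.1 .
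$$

As a function of $u>0$, $R$ has no local maximum, since $P>0$. So we need
only bound it at $u=\sigma$ and $u=1.3\sigma$. Using
$2\sigma\leq\frac23+\frac32x$ in the term $2Pu^3$, these two values are
at most
\begin{eqnarray*}
R_1&=&18x-12x^2-158x^3-153x^4+932x^5-186x^6,\\
R_2&=&14x-24x^2-208x^3-142x^4+1404x^5-408x^6 .
\end{eqnarray*}
On $[0,\frac13]$ both are at most $18x-112x^3<2.8$. On
$[\frac13,0.49]$ both are convex, and at $x=0.49$ both are less than
$2.5$. Hence $R<2.8$ and $\partial_s\bar H<5$. \qed

\noindent{\em Proof of Proposition \ref{point}: } We distinguish three
cases.

{\em Case 1: $\sigma\leq s_*$.} Let $\hat G(s)=G(\min(s,s_*))\leq G(s)$.
We claim that
\begin{equation}\label{hat}
h_b(\sigma,s)\leq s\,\hat G(s),
\end{equation}
and that $\frac32(s-\sigma)^2$ may be subtracted on the right when
$s^2\leq\frac15$. For $s\leq\sigma$, Lemma \ref{tangent}(a) and Lemma
\ref{elem}(b),(c) give
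$$
h_b\leq L(s)-20(s-\sigma)^2\leq\Gamma(s)-\tfrac32(s-\sigma)^2 .
$$
For $s\geq\sigma$ the claim follows from Lemmas \ref{steep} and
\ref{flat}. Now
$$
\hat G(s')s+\hat G(s)s'=s\hat G(s)+s'\hat G(s')-Z,\qquad
Z=(\hat G(s)-\hat G(s'))(s-s').
$$
If $Z\leq0$, then (\ref{two}) follows from (\ref{hat}). Suppose $Z>0$,
with $s>s'$. Since $\hat G$ is nonincreasing beyond $s_0$, we have
$s'<s_0$ and $\hat G(s)>G(0)$. As $G(1/\sqrt5)<G(0)$, this forces
$s^2<\frac15$. On $[0,1/\sqrt5]$ we have $G'(r)\leq6r-60r^3<\frac34$.
Thus
$$
Z\leq\tfrac34(s-s')^2\leq\tfrac32(s-\sigma)^2+\tfrac32(s'-\sigma)^2,
$$
and the improved form of (\ref{hat}) gives (\ref{two}).

{\em Case 2: $\sigma\geq s_*$ and $x<\min(x_b,x_{b'})$.} Put
$\delta=s-\sigma$ and $\delta'=s'-\sigma$. By Lemma \ref{elem}(a),
$G'(\sigma)\geq0$ and $G$ lies above its tangent line at $\sigma$ on all
of $[0,\infty)$. Therefore
\begin{equation}\label{cross}
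G(s')s+G(s)s'\geq L(s)+L(s')+2G'(\sigma)\delta\delta' .
\end{equation}
If $\delta\delta'\geq0$, Lemma \ref{tangent}(b) gives (\ref{two}).

Otherwise we may assume $s'<\sigma<s\leq1$. Since $G''\geq8G'(\sigma)$ on
$[\sigma,s]$, we may add $4G'(\sigma)\delta^2s'$ to the right side of
(\ref{cross}). By Lemma \ref{tangent} and Lemma \ref{elem}(c),
$$
h_b(\sigma,s)\leq L(s),\qquad
h_{b'}(\sigma,s')\leq L(s')-\tfrac34G'(\sigma)\delta'^2 .
$$
Let $r=-\delta'/\delta>0$, so that $s'=\sigma-r\delta\geq0.77-0.23r$. The
right side of (\ref{two}) exceeds the left by at least
$$
G'(\sigma)\delta^2\big(4s'-2r+\tfrac34r^2\big)
\geq G'(\sigma)\delta^2\,(3.08-2.92r+0.75r^2)\geq0 .
$$

{\em Case 3: $x\geq\min(x_b,x_{b'})$,} say $x\geq x_{b'}$. Then
$\sigma>s_*$, and $h_{b'}\leq-\frac{25}2$ by Lemma \ref{elem}(d). Taking
$s'=s$ in (\ref{cross}) shows that $L\leq\Gamma$. So
$h_b(\sigma,s)\leq\Gamma(s)$, by Lemma \ref{tangent}(b) or Lemma
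\ref{elem}(d). Since $5\leq G\leq\frac{35}2$,
$$
h_b(\sigma,s)+h_{b'}(\sigma,s')\leq\tfrac{35}2s-\tfrac{25}2\leq5s\leq G(s')s .
$$
\qed

\noindent{\em Proof of Theorem \ref{main}: } The means of $\xi_1^2$,
$\xi_1^4$, $\xi_1^6$, $\xi_1^8$ over $S^7$ are $\frac18$, $\frac3{80}$,
$\frac1{64}$, $\frac1{128}$. Hence
$$
64\int_{S^7}G(|\xi_1|)\,d\xi=(480+24-36-20+21)\,|S^7|=469\,|S^7| .
$$
Integrate Lemma \ref{lower} over $p$ and symmetrize in $p$ and $q$. Then
apply Proposition \ref{point}, followed by Lemma \ref{jac}, which is
allowed because $G>0$. This gives
\begin{eqnarray*}
469\,|\Sigma|^2&\leq&\frac12\iint_{\Sigma\times\Sigma}
\frac{h_{b(p)}(\sigma,s)+h_{b(q)}(\sigma,s')}{\sigma^7}\,dq\,dp\\
&\leq&\iint_{\Sigma\times\Sigma}\frac{G(s')\,s}{\sigma^7}\,dq\,dp
\;\leq\;469\,|S^7|\,|\Sigma| .
\end{eqnarray*}
Thus $|\Sigma|\leq|S^7|$. If equality holds, then it holds in Lemma
\ref{lower} for almost every $p$, and $M$ is the unit ball. \qed

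\begin{rmk}
The weights were found by requiring $h_0(\sigma,\cdot)$ to be tangent to
$\Gamma$ at $s=\sigma$, as it must be if the argument is to be sharp on
the ball. Without the term (\ref{poinc}), this requirement is met by
$\phi=5x^{-2}+14x^{-1}+26$ and $G=\frac52+s^2-5s^4$, with $156$ in place
of $469$. That $G$ is negative near $s=1$, so Lemma \ref{jac} does not
apply to it. The eigenvalue estimate is what makes a positive weight
available.
\end{rmk}

We close with the volume comparison which, as pointed out in
\cite{XZ3}, follows from (\ref{conj}). By \cite{YZ}, a complete connected
manifold with $Ric\geq0$ and nonempty boundary satisfying $\II\geq1$ is
compact. For a compact $n$-manifold with $Ric\geq0$ and strictly mean
convex boundary, Ros \cite{Ros} proved that
$$
\frac n{n-1}\,|M|\leq\int_{\partial M}\frac1{\mathrm{tr}\,\II}.
$$
In our setting this gives $8|M|\leq|\partial M|$, and Theorem \ref{main}
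yields the following.

\begin{corol}
Let $(M^8,g)$ be complete and connected, with $Ric\geq0$ and nonempty
smooth boundary satisfying $\II\geq1$. Then the volume of $M$ is at most
that of the unit ball in $\R^8$, with equality only if $M$ is isometric
to that ball.
\end{corol}

\end{document}
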